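\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage[left=2.5cm,right=2.5cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newcommand{\id}{\,\mathrm{d}}
\newcommand{\C}{\mathbb C}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\title[Scalar curvature of spheres and cylinders]{D'Atri spaces are characterized by the scalar curvature of spheres and cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B.~Csik\'os, A.~Elnashar and M.~Horv\'ath showed in \cite{CEH} that small geodesic spheres of a D'Atri space have equal scalar curvature at antipodal points, and that a complete $3$-manifold of bounded sectional curvature is a D'Atri space if the total scalar curvature of its cylinders is a function of their radius and length. They asked whether the first statement has a converse, and whether the second holds without the global assumptions. We answer both questions affirmatively. In every dimension $n\geq 3$, antipodal symmetry of the scalar curvature of small geodesic spheres is equivalent to the D'Atri property. An arbitrary $3$-dimensional Riemannian manifold is a D'Atri space as soon as sliding a cylinder of radius $r$ along its own axis changes its total scalar curvature only by $o(r^7)$.
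\end{abstract}

\maketitle

\section{Introduction}

Riemannian manifolds whose local geodesic symmetries preserve volume were first studied by J.~E.~D'Atri and H.~K.~Nickerson \cite{DN}, and are now called D'Atri spaces. They can be recognized from the extrinsic geometry of small geodesic spheres: the defining property means that the mean curvature of such a sphere takes the same value at antipodal points. M.~J.~Druetta \cite{Druetta} proved that the mean curvature can be replaced here by the second elementary symmetric function of the principal curvatures; see also \cite{AD}.

B.~Csik\'os, A.~Elnashar and M.~Horv\'ath \cite{CEH} considered the scalar curvature $\tau^S$ of the spheres instead. By \cite[Thm.~3.1]{CEH}, a manifold is a D'Atri space exactly when the product of $\tau^S$ and the volume density $\theta$ is an even function. They observed that $\tau^S$ itself is even in a D'Atri space, and asked about the converse \cite[Question~3]{CEH}. The difficulty appears in the first term of the power expansion. Evenness of $\tau^S\theta$ forces the Ricci tensor $\rho$ to be cyclic parallel. For $\tau^S$, the corresponding term gives only
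\begin{equation}\label{eq:confKilling}
\nabla_{\bv}\rho(\bv,\bv)=\frac{2}{n+2}\|\bv\|^2\,\nabla_{\bv}\tau ,
\end{equation}
and this equation has solutions with non-constant scalar curvature $\tau$, see \cite[Ch.~16]{Besse}.

The same paper deals with tubes. In dimension at least $4$, B.~Csik\'os and M.~Horv\'ath \cite{CH} had characterized harmonic manifolds by the property that the total scalar curvature of a cylinder, that is, of a tube about a geodesic segment, is determined by its radius and length. Dimension $3$ is exceptional, as was noticed by L.~Gheysens and L.~Vanhecke \cite{GV}. There the analogous property of tubes about \emph{all} regular curves characterizes D'Atri spaces \cite[Thm.~4.1]{CEH}. Cylinders were shown to suffice if the manifold is complete and its sectional curvature is bounded \cite[Thm.~4.2]{CEH}, and \cite[Question~1]{CEH} asks whether these two hypotheses are needed.

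In this paper we settle both questions. Theorem \ref{thm:spheres} states that a Riemannian manifold of dimension at least $3$ is a D'Atri space if and only if $\tau^S$ is even. Theorem \ref{thm:cylinders} removes completeness and the curvature bound from the theorem on cylinders. It also weakens the remaining hypothesis: one has to compare only cylinders about segments of \emph{one and the same} geodesic, and only up to order $7$ in the radius. The second question of \cite{CEH}, whether the total scalar curvature of a small sphere in a D'Atri space is independent of its center, is not decided here.

Both proofs start from formulas of \cite{CEH} and then pass to the complex domain. For Theorem \ref{thm:spheres}, we read the evenness of $\tau^S$ along a geodesic as a functional equation for the determinant of the Jacobi fields. The equation allows us to continue the data to the whole complex plane, where we can exclude first poles and then growth at infinity. For Theorem \ref{thm:cylinders}, we evaluate the curvature conditions on complex null vectors, a device familiar from the theory of harmonic and Osserman manifolds. In dimension $3$, it reduces the Jacobi equation to a scalar equation.

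\section{Notations}

Throughout, $(M,\langle\,,\rangle)$ is a smooth connected Riemannian manifold of dimension $n\geq3$, not necessarily complete. We mostly keep the notation of \cite{CEH}. The curvature tensor is $R(x,y)=[\nabla_x,\nabla_y]-\nabla_{[x,y]}$, the Ricci tensor is $\rho$, and the scalar curvature is $\tau$. We write $\gamma_{\bv}$ for the geodesic with initial velocity $\bv$. The geodesic spray $X$ acts on functions on $TM$ by $XF(\bv)=\frac{d}{dt}\big|_{t=0}F(\gamma_{\bv}'(t))$. Functions on $M$ are also regarded as functions on $TM$, and we put
\[
q(\bv)=\rho(\bv,\bv).
\]
Thus the third Ledger condition $L_3$, which says that $\rho$ is cyclic parallel, reads $Xq=0$.

For a short non-zero vector $\bv\in T_pM$, let $\theta(\bv)$ be the Jacobian determinant of $\exp_p$ at $\bv$, and let $\tau^S(\bv)$ be the scalar curvature at $\exp_p(\bv)$ of the geodesic sphere with center $p$ through that point. For a unit vector $\bu$, we have
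\begin{equation}\label{eq:theta}
\theta(r\bu)=1-\frac{q(\bu)}{6}r^2-\frac{Xq(\bu)}{12}r^3+O(r^4),
\end{equation}
see \cite[Cor.~2.4]{CV}. The two functions are linked by the identity
\begin{equation}\label{eq:Steiner}
\tau^S(r\bu)=\frac{\partial_r^2\big(r^{n-1}\theta(r\bu)\big)}{r^{n-1}\theta(r\bu)}+\tau(\gamma_{\bu}(r))-q(\gamma_{\bu}'(r)),
\end{equation}
which is derived in \cite[Lemma~3.2]{CEH} from the Steiner-type formula of E.~Abbena, A.~Gray and L.~Vanhecke \cite{AGV}. Replacing $\bu$ by $-\bu$ shows that it is valid for small $r\ne0$ of either sign. We call $\theta$ or $\tau^S$ \emph{even} if it is invariant under $\bv\mapsto-\bv$ near the origin of each tangent space. D'Atri spaces are the manifolds for which $\theta$ is even.

The set $S^+(\bv)$ consists of the vectors $\bw\in T_pM$ with $\|\bw\|=\|\bv\|$ and $\langle\bw,\bv\rangle\geq0$. Its exponential image is a \emph{geodesic hemisphere}. The \emph{cylinder} of small radius $r$ about a geodesic segment $\gamma$ is the immersed hypersurface obtained by exponentiating the normal vectors of $\gamma$ of length $r$. The integral of its scalar curvature, called its \emph{total scalar curvature}, is denoted by $T_\gamma(r)$.

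\section{D'Atri spaces and the scalar curvature of geodesic spheres}

Most of this section concerns a functional equation in two complex variables. In the application, $m$ will be $n-1$, the variables $s,t$ will be parameters on a geodesic, and $\Theta$, $W$ will be $\theta$, $\tau^S$.

\begin{definition}
Let $m\geq2$ be an integer and $D\subset\C$ an open disc centered at $0$. A pair of holomorphic functions $\Theta\colon D\times D\to\C$ and $\varphi\colon D\to\C$ is \emph{admissible} if
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $\Theta(s,t)=\Theta(t,s)$ and $\Theta(t,t)=1$;
\item\label{A2} the function $V(s,t)=(t-s)^m\Theta(s,t)$ is a finite sum $\sum_{i=1}^N a_i(s)b_i(t)$ with $a_i,b_i$ holomorphic on $D$;
\item\label{A3} the meromorphic function $W(s,t)=V_{tt}(s,t)/V(s,t)+\varphi(t)$ satisfies $W(s,t)=W(s,2s-t)$.
\end{enumerate}
\end{definition}

We shall prove that $\Theta$ then depends only on $t-s$. Fix an admissible pair, and take $N$ minimal. Then $(a_i)$ and $(b_i)$ are two bases of the space spanned by the functions $V(s,\cdot)$.

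By \ref{A1}, near the diagonal we can write
\[
\log\Theta\Big(x-\frac r2,x+\frac r2\Big)=\sum_{k\geq1}f_k(x)r^{2k}.
\]
Setting $L=\log\Theta(s,s+r)=\sum_{k\geq1,\,j\geq0}f_k^{(j)}(s)\,r^{2k+j}/(2^jj!)$, we have
\begin{equation}\label{eq:WL}
W(s,s+r)=\frac{m(m-1)}{r^2}+L_{rr}+\frac{2m}{r}L_r+L_r^2+\varphi(s+r).
\end{equation}
By \ref{A3}, the odd powers of $r$ are absent from this expression. The coefficient of $r$ is $3(m+1)f_1'+\varphi'$. Adding a constant to $\varphi$ does not affect admissibility, so we may and shall assume that
\begin{equation}\label{eq:phi}
\varphi=-3(m+1)f_1 .
\end{equation}
For $k\geq2$, the coefficient of $r^{2k-1}$ gives
\begin{equation}\label{eq:rec}
(2k+1)(k+m)f_k'+\sum_{\substack{i+j=k\\ i,j\geq1}}2i(2j+1)f_if_j'=P_k,
\end{equation}
where $P_k$ is a linear combination with constant coefficients of the terms
\[
f_i^{(a)}\quad(i<k,\ 2i+a=2k+1)\qquad\text{and}\qquad f_i^{(a)}f_j^{(b)}\quad(i+j<k,\ 2i+2j+a+b=2k+1).
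\]
Note that each of these terms contains at least one derivative.

Let $\mathcal M$ be the field of meromorphic functions on $D$, and let $\mathcal F\subset\mathcal M$ be the subfield of those that extend meromorphically to $\C$.

\begin{lemma}\label{lem:continuation}
There are $g_i,\tilde g_i\in\mathcal F$ such that $B=\sum_i a_i(s)g_i(t)$ and $\tilde B=\sum_i a_i(s)\tilde g_i(t)$ satisfy $B\neq0$ and
\begin{equation}\label{eq:B}
\big(V_{tt}+\varphi(t)V\big)B=\tilde BV.
\end{equation}
\end{lemma}

\begin{proof}
None of the functions $V(s,\cdot)$ vanishes identically, so $W(s,\cdot)\in\mathcal M$ for every $s\in D$. For a non-empty open set $U\subset D$, let $\mathcal K_U\subset\mathcal M$ be the field generated over $\C$ by the functions $W(s,\cdot)$ with $s\in U$. Consider the homogeneous linear system
\[
W(s,\cdot)\sum_i a_i(s)g_i=\sum_i a_i(s)\tilde g_i\qquad(s\in U)
\]
in $2N$ unknowns, with coefficients in $\mathcal K_U$. It has the non-zero solution $g_i=b_i$, $\tilde g_i=b_i''+\varphi b_i$ over $\mathcal M$. Hence it has a non-zero solution over $\mathcal K_U$. For this solution, \eqref{eq:B} holds on $U\times D$, and therefore on $D\times D$. Moreover $B\neq0$, since otherwise $\tilde B=0$ too, contrary to the linear independence of the $a_i$. It remains to show that $\mathcal K_U\subset\mathcal F$.

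Given $s\in D$, let $j$ be the least integer with $\partial_s^jB(s,\cdot)\neq0$. Differentiating $\tilde B=WB$ gives $W(s,\cdot)=\partial_s^j\tilde B(s,\cdot)/\partial_s^jB(s,\cdot)\in\mathcal K_U$. Thus $\mathcal K_U=\mathcal K_D$ for every $U$.

Suppose that $\mathcal K_D\not\subset\mathcal F$, and let $D^*\supset D$ be the largest open disc centered at $0$ to which all elements of $\mathcal K_D$ extend meromorphically. Let $z\in\partial D^*$. Taking a small neighborhood $U\subset D$ of $\eps z$, with $\eps>0$ small, we can find a disc $D_z$ centered at $z$ such that $D_z\subset 2s-D^*$ for all $s\in U$. By \ref{A3}, the function $t\mapsto W(s,2s-t)$ on $2s-D^*$ agrees with $W(s,\cdot)$ on the convex set $D^*\cap(2s-D^*)$. So the generators of $\mathcal K_U$, and with them all elements of $\mathcal K_D$, extend to $D^*\cup D_z$. Finitely many discs $D_z$ cover $\partial D^*$. The extensions are compatible, because any non-empty intersection of two such discs is connected and meets $D^*$. This contradicts the maximality of $D^*$.
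\end{proof}

The next step transfers the continuation from $W$ to $V$.

\begin{lemma}\label{lem:Galois}
All the products $b_ib_j$ belong to $\mathcal F$.
\end{lemma}

\begin{proof}
Let $\Omega$ be an algebraic closure of $\mathcal M$. As $\Omega$ is algebraically closed of characteristic $0$, the fixed field of $\operatorname{Aut}(\Omega/\mathcal F)$ is $\mathcal F$. So it is enough to show that every $\sigma\in\operatorname{Aut}(\Omega/\mathcal F)$ fixes $b_ib_j$. For $g\in\mathcal M$, define two formal power series with coefficients in $\Omega$ by
\[
g^{[0]}(\xi)=\sum_{l\geq0}g^{(l)}\frac{\xi^l}{l!},\qquad g^{[1]}(\xi)=\sum_{l\geq0}\sigma\big(g^{(l)}\big)\frac{\xi^l}{l!}.
\]
Both maps $g\mapsto g^{[\alpha]}$ are homomorphisms of $\C$-algebras that commute with differentiation, and they coincide on $\mathcal F$. The finite sums $G=\sum g_i(s)h_i(t)$ with $g_i,h_i\in\mathcal M$ form the ring $\mathcal M\otimes_\C\mathcal M$. For $\alpha,\beta\in\{0,1\}$, we therefore get homomorphisms
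\[
G\mapsto G^{[\alpha\beta]}=\sum g_i^{[\alpha]}(\xi)\,h_i^{[\beta]}(\eta)\in\Omega[[\xi,\eta]],
\]
which turn $\partial_t$ into $\partial_\eta$. The Wronskian of the $a_i$ is a non-zero element of $\mathcal M$, so the series $a_1^{[\alpha]},\dots,a_N^{[\alpha]}$ are linearly independent over $\Omega$. In particular, $V^{[\alpha\beta]}$ and $B^{[\alpha\beta]}$ are non-zero.

Put $r=\eta-\xi$ and expand in powers of $r$, with coefficients in $\Omega[[\xi]]$. The series $V^{[00]}$ is the Taylor series of $V$ at a variable point of the diagonal, and $V^{[11]}$ is its image under $\sigma$. Hence
\[
V^{[\alpha\alpha]}=r^m\big(1+f_1^{[\alpha]}(\xi)r^2+O(r^3)\big).
\]
Now let $\beta=1-\alpha$. By Lemma \ref{lem:continuation}, $B^{[\alpha\beta]}=B^{[\alpha\alpha]}$ and $\tilde B^{[\alpha\beta]}=\tilde B^{[\alpha\alpha]}$, so \eqref{eq:B} yields
\begin{equation}\label{eq:mixed}
\frac{V^{[\alpha\beta]}_{\eta\eta}}{V^{[\alpha\beta]}}
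=\frac{V^{[\alpha\alpha]}_{\eta\eta}}{V^{[\alpha\alpha]}}+\varphi^{[\alpha]}(\eta)-\varphi^{[\beta]}(\eta)
=\frac{m(m-1)}{r^2}+(4m+2)v_\alpha(\xi)+O(r),
\end{equation}
where, by \eqref{eq:phi},
\[
v_\alpha=f_1^{[\alpha]}-\frac{3m+3}{4m+2}\big(f_1^{[\alpha]}-f_1^{[\beta]}\big).
\]
Regard \eqref{eq:mixed} as a linear differential equation in $r$ for $V^{[\alpha\beta]}$. Its indicial roots are $m$ and $1-m$. Since $1-m<0$, every non-zero power series solution starts with $r^m$. Comparing the next two coefficients, we get
\[
V^{[\alpha\beta]}=u_\alpha(\xi)\,r^m\big(1+v_\alpha(\xi)r^2\big)+O(r^{m+3}),\qquad u_\alpha\neq0 .
\]
By \ref{A1}, we have $V^{[01]}(\xi,\eta)=(-1)^mV^{[10]}(\eta,\xi)$, that is,
\[
u_0(\xi)\big(1+v_0(\xi)r^2\big)=u_1(\xi+r)\big(1+v_1(\xi)r^2\big)+O(r^3).
\]
It follows that $u_0=u_1$ is a constant $u\in\Omega$, and that
\[
0=v_0-v_1=-\frac{m+2}{2m+1}\big(f_1^{[0]}-f_1^{[1]}\big).
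\]
Consequently $\varphi^{[0]}=\varphi^{[1]}$. Then $V^{[\alpha\beta]}-uV^{[\alpha\alpha]}$ solves the same linear equation and has no $r^m$ term, so it is zero. By the linear independence of the $a_i^{[\alpha]}$, this means that $b_i^{[1]}=ub_i^{[0]}$ and $b_i^{[0]}=ub_i^{[1]}$ for all $i$. Therefore $u^2=1$ and $\sigma(b_i)=ub_i$, whence $\sigma(b_ib_j)=b_ib_j$.
\end{proof}

By Lemma \ref{lem:Galois}, $V^2$ and $\Theta^2$ extend meromorphically to $\C^2$, and they are holomorphic at $(x,x)$ for all $x$ outside a closed discrete set. Hence the $f_k$ and $\varphi$ are meromorphic on $\C$, the function $W$ is meromorphic on $\C^2$, and the identities \ref{A3}, \eqref{eq:phi} and \eqref{eq:rec} hold globally.

\begin{lemma}\label{lem:entire}
The functions $f_k$ are entire.
\end{lemma}

\begin{proof}
By \eqref{eq:phi} and \eqref{eq:rec}, it suffices to show that $\varphi$ is holomorphic at any given point of $\C$. We translate this point to $0$.

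\emph{Step 1. Passing to a homogeneous solution.} For generic $s$, the function $V_t/V$ has only simple poles in $t$, so the poles of $V_{tt}/V$ have order at most $2$. Also, $\varphi$ is holomorphic at $2s$. Thus $W(s,\cdot)$ has a pole of order at most $2$ at $2s$, and by \ref{A3} the same is true at $0$. It follows that
\[
\varphi(t)=\varphi_0t^{-2}+\varphi_1t^{-1}+O(1)
\]
with constants $\varphi_0,\varphi_1$. By induction, \eqref{eq:rec} shows that $f_k$ has a pole of order at most $2k$ at $0$.

By Lemma \ref{lem:Galois}, there is $\mu\in\frac12\mathbb Z$ such that the continuations of all the functions $t^{-\mu}b_i(t)$ are holomorphic at $0$. So the continuation of $\Theta$ along the diagonal is the product of $(st)^\mu$ and a symmetric function holomorphic at the origin. For $(s,t)$ near $(1,1)$, we can therefore write
\[
\Theta(\eps s,\eps t)=\eps^d\big(\Theta_0(s,t)+\eps\Theta_1(s,t)+\cdots\big),\qquad\Theta_0\neq0,
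\]
where each $\Theta_j$ is $(st)^\mu$ times a symmetric homogeneous polynomial. The Taylor coefficients of the left side at $(1,1)$ are polynomials in the quantities $\eps^{2k+j}f_k^{(j)}(\eps)$, so they stay bounded as $\eps\to0$. The constant coefficient is $1$. Hence $d=0$, the function $\Theta_0$ is homogeneous of degree $0$, and $\Theta_0(1,1)=1$. The limit $W_0$ of $\eps^2W(\eps s,\eps t)$ is the rational function built from $\Theta_0$ and $\varphi_0t^{-2}$ as in \ref{A3}, and $W_0(s,t)=W_0(s,2s-t)$.

\emph{Step 2. We show that $\Theta_0=1$ and $\varphi_0=0$.} With $z=1/r$, we have $\Theta_0(1,1+r)=\Theta_0(z,z+1)$. Put
\[
\psi(z)=\frac{d}{dz}\log\Theta_0(z,z+1)=\sum_c\frac{k_c}{z-c}.
\]
The sum is finite, $k_c$ is a non-negative integer for $c\neq0,-1$, and $\sum_ck_c=0$ because $\Theta_0(1,1)=1$. The symmetry of $\Theta_0$ gives $\psi(-1-z)=-\psi(z)$, that is, $k_{-1-c}=k_c$. By \eqref{eq:WL}, the even function $G(z)=z^{-4}\big(W_0(1,1+1/z)-m(m-1)z^2\big)$ equals
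\[
G(z)=\psi'(z)+\psi(z)^2-\frac{2(m-1)}{z}\psi(z)+\frac{\varphi_0}{z^2(z+1)^2}.
\]
Computing $G(z+1)=G(-1-z)$ from this formula, we obtain
\begin{equation}\label{eq:difference}
G(z+1)-G(z)=2(m-1)\psi(z)\Big(\frac1z-\frac1{z+1}\Big).
\end{equation}
Let $\Sigma=\{c\mid k_c\neq0\}\cup\{0,-1\}$. The poles of $G$ lie in $\Sigma\cap(-\Sigma)=\Sigma\cap(\Sigma+1)$. Split $\Sigma$ into maximal strings $a,a+1,\dots,b$. For each string, $G$ is holomorphic at $a$ and at $b+1$.

Suppose that $c\in\Sigma\setminus\{0,-1\}$ and that $G$ has at most a simple pole at $c+1$. By \eqref{eq:difference}, it has at most a simple pole at $c$. The coefficient of $(z-c)^{-2}$ in $G$ is $k_c(k_c-1)$, so
\[
k_c=1\qquad\text{and}\qquad\res_{c+1}G-\res_cG=2(m-1)\Big(\frac1c-\frac1{c+1}\Big).
\]
If a string avoids $0$ and $-1$, we can apply this to $c=b,b-1,\dots,a$ in turn. Summation gives $0=2(m-1)\big(\frac1a-\frac1{b+1}\big)$, which is false. Hence $\Sigma$ is a single string $\{-1-b,\dots,b\}$ with an integer $b\geq0$. The same descent shows that $k_1=\dots=k_b=1$, and that $G$ has at most a simple pole at $1$, hence also at $-1$. It follows that $k_0=k_{-1}=-b$, and the coefficient of $(z+1)^{-2}$ in $G$ gives $\varphi_0=-b(b+1)$. Near $0$, we now have
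\[
\psi(z)=-\frac bz-\kappa+O(z),\qquad\kappa=b+\sum_{j=1}^b\Big(\frac1j-\frac1{j+1}\Big)\geq0.
\]
Since $G$ is even, $0=\res_0G=2(b+m-1)\kappa+2b(b+1)$. Thus $b=0$, which proves the claim.

\emph{Step 3. We show that $\varphi_1=0$.} As $\Theta_0=1$, the exponent $\mu$ is an integer and $\Theta_1$ is a Laurent polynomial. The coefficient of $\eps$ in $\eps^2W(\eps s,\eps t)$ is
\[
\partial_t^2\Theta_1+\frac{2m}{t-s}\partial_t\Theta_1+\frac{\varphi_1}{t}.
\]
This function is invariant under $t\mapsto2s-t$ and has no pole along $t=2s$, so it has none along $t=0$. If $\Theta_1$ had a pole along $t=0$, the pole of the first summand would have higher order than those of the other two. So $\Theta_1$ has no such pole, and then $\varphi_1=0$.
\end{proof}

\begin{lemma}\label{lem:constant}
The functions $f_k$ are constant. Consequently, $\Theta(s,t)$ is an even function of $t-s$ for every admissible pair.
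\end{lemma}

\begin{proof}
By \eqref{eq:rec}, it is enough to prove that $f=f_1$ is constant. Assume that it is not. Define numbers $c_k$ by $c_1=1$ and
\begin{equation}\label{eq:ck}
k(2k+1)(k+m)c_k+\sum_{\substack{i+j=k\\ i,j\geq1}}2ij(2j+1)c_ic_j=0\qquad(k\geq2).
\end{equation}
We claim that there are points $x_\nu\in\C$ and numbers $\eps_\nu$ with $\eps_\nu^2f(x_\nu)=1$ such that, as $\nu\to\infty$,
\begin{equation}\label{eq:limits}
\eps_\nu^{2k}f_k(x_\nu)\to c_k,\qquad\eps_\nu^{2k+j}f_k^{(j)}(x_\nu)\to0\qquad(k,j\geq1).
\end{equation}
The functions $c_kf^k$ satisfy \eqref{eq:rec} with $0$ in place of $P_k$. So if $e_k=f_k-c_kf^k$, then $e_1=0$, and $e_k'$ is a linear combination of $P_k$ and of the products $e_if_j'$ and $f^ie_j'$ with $i+j=k$, $i,j\geq1$.

If $f$ is a polynomial, induction gives $\deg e_k\leq(k-1)\deg f$, and any sequence $x_\nu\to\infty$ has the property \eqref{eq:limits}.

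If $f$ is transcendental, let $\Lambda(\varrho)=\max_{|x|\leq\varrho}|f(x)|$. We use \'E.~Borel's classical growth argument. There are arbitrarily large $\varrho$ with $\Lambda\big(\varrho+(\log\Lambda(\varrho))^{-2}\big)\leq2\Lambda(\varrho)$, since otherwise iteration of $\varrho\mapsto\varrho+(\log\Lambda(\varrho))^{-2}$ would produce a bounded sequence on which $\Lambda$ is unbounded. Choose such radii $\varrho_\nu\to\infty$, and put $\Lambda_\nu=\Lambda(\varrho_\nu)$ and $\delta_\nu=(\log\Lambda_\nu)^{-2}$. Say that an entire function has \emph{size} $k\geq0$ if, for each $0<\alpha<1$, its modulus is at most $\Lambda_\nu^{k+o(1)}$ on the disc $|x|\leq\varrho_\nu+\alpha\delta_\nu$. Sizes add under multiplication. Both $1/\delta_\nu$ and $\varrho_\nu$ are $\Lambda_\nu^{o(1)}$, the latter because $f$ is transcendental. Hence sizes are preserved by differentiation, by Cauchy's estimate, and by integration. As $f$ has size $1$, induction shows that $e_k$ has size $k-1$ and $f_k$ has size $k$. So \eqref{eq:limits} holds if $|x_\nu|=\varrho_\nu$ and $|f(x_\nu)|=\Lambda_\nu$. The claim is proved.

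The entries of the infinite matrix $\big(\partial_s^i\partial_t^jV(x,x)\big)_{i,j\geq0}$ are polynomials in the $f_k^{(l)}(x)$, so they are entire functions of $x$. By \ref{A2}, its minors of order $N+1$ vanish on $D$, hence everywhere. By \eqref{eq:limits}, the formal series $\eps_\nu^{-m}V(x_\nu+\eps_\nu s,x_\nu+\eps_\nu t)$ converge coefficientwise to $Y(t-s)$, where
\[
Y(r)=r^m\exp\sum_{k\geq1}c_kr^{2k}.
\]
Therefore the matrix $\big(Y^{(i+j)}(0)\big)_{i,j\geq0}$ has rank at most $N$. In other words, $Y$ satisfies a non-trivial linear differential equation with constant coefficients. In particular, $Y$ is an entire function of exponential type.

Let $h=Y'/Y$, $w=Y''/Y=h'+h^2$, and $\chi=r^2h-mr=\sum_k2kc_kr^{2k+1}$. The relations \eqref{eq:ck} and $c_1=1$ say that $\chi''+2h\chi'=12(m+1)r$, which can be rewritten as
\[
r^2w'+4rw-2(m-1)h=12(m+1)r .
\]
The poles of $h$ are simple, so this equation shows that $w$ has no pole in $\C\setminus\{0\}$. Since $m\neq1$, neither has $h$. Thus $Y(r)/r^m$ is an even entire function of exponential type without zeros. Such a function is constant, contradicting $c_1=1$.
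\end{proof}

To apply this to a smooth manifold, we need analyticity. The following lemma extends a theorem of Z.~I.~Szab\'o \cite{Szabo} on manifolds with cyclic parallel Ricci tensor. We use harmonic coordinates, as D.~DeTurck and J.~Kazdan did in \cite{DK}.

\begin{lemma}\label{lem:analytic}
A Riemannian metric $g$ satisfying \eqref{eq:confKilling} is real analytic in harmonic coordinates.
\end{lemma}

\begin{proof}
By \eqref{eq:confKilling}, the tensor $Q=\rho-\frac{2}{n+2}\tau g$ is cyclic parallel. Its trace is $\frac{2-n}{n+2}\tau$. Hence the pair $(g,Q)$ is a smooth solution of the second order system
\[
\rho(g)=Q-\frac{2}{n-2}(\tr_gQ)\,g,\qquad\nabla^a\big(\nabla_aQ_{ij}+\nabla_iQ_{ja}+\nabla_jQ_{ai}\big)=0.
\]
In harmonic coordinates, $\rho(g)_{ij}$ is the sum of $-\frac12g^{ab}\partial_a\partial_bg_{ij}$ and a rational function of $g$ and its first derivatives. Written in this way, the system is analytic in the unknowns and their derivatives. The first equation contains no derivative of $Q$, so the principal symbol at a covector $\xi\neq0$ is block triangular. Its diagonal blocks are $-\frac12\|\xi\|^2\,\mathrm{Id}$ and the positive definite map $Q\mapsto\|\xi\|^2Q+\xi\otimes Q\xi+Q\xi\otimes\xi$. The system is therefore elliptic, and smooth solutions of analytic elliptic systems are analytic \cite{Morrey}.
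\end{proof}

We can now answer the question on geodesic spheres.

\begin{theorem}\label{thm:spheres}
Let $M$ be a Riemannian manifold of dimension $n\geq3$. Then the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $M$ is a D'Atri space.
\item The function $\tau^S$ is even, that is, small geodesic spheres have the same scalar curvature at antipodal points.
\item For each $p\in M$ and all short non-zero $\bv\in T_pM$, the integral $\int_{S^+(\bv)}\tau^S(\bw)\id\bw$, taken with respect to the Euclidean measure, depends only on $p$ and $\|\bv\|$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication $(i)\Longrightarrow(ii)$ is \cite[Cor.~3.1]{CEH}. A continuous function on a Euclidean sphere has the same integral over all hemispheres if and only if it is even \cite[Prop.~3.4.11]{Groemer}, so $(ii)\iff(iii)$.

Assume $(ii)$. By \eqref{eq:theta} and \eqref{eq:Steiner}, the coefficient of $r$ in $\tau^S(r\bu)$ is $X\tau(\bu)-\frac{n+2}{2}Xq(\bu)$. It must vanish, so \eqref{eq:confKilling} holds, and the metric is analytic by Lemma \ref{lem:analytic}.

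Let $\gamma=\gamma_{\bu}$ be a unit speed geodesic and $m=n-1$. Let $K(t)$ be the symmetric $m\times m$ matrix of $R(\cdot,\gamma')\gamma'$ in a parallel orthonormal frame of $\gamma'^\perp$, and let $\varphi(t)=\tau(\gamma(t))-q(\gamma'(t))$. Both extend holomorphically to a disc $D$ about $0$. Denote by $C$ and $S$ the matrix solutions of $A''+KA=0$ on $D$ with $C(0)=S'(0)=I$ and $C'(0)=S(0)=0$. The fundamental matrix of this equation is symplectic, so $SC^\top=CS^\top$ and $S'C^\top-C'S^\top=I$. Hence
\[
A(s,t)=S(t)C(s)^\top-C(t)S(s)^\top
\]
is the solution in $t$ with $A(s,s)=0$ and $A_t(s,s)=I$. Put $V=\det A$ and $\Theta=V/(t-s)^m$. Condition \ref{A1} follows from $A(t,s)=-A(s,t)^\top$, and \ref{A2} follows by expanding the determinant. For real $s$ and small real $r\neq0$, the description of the derivative of $\exp$ by Jacobi fields and \eqref{eq:Steiner} give
\[
\Theta(s,s+r)=\theta(r\gamma'(s)),\qquad W(s,s+r)=\tau^S(r\gamma'(s)).
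\]
So the odd Laurent coefficients of $W(s,s+r)$ at $r=0$ vanish for real $s$, and therefore for all $s\in D$. This is \ref{A3}. By Lemma \ref{lem:constant}, $\theta(r\bu)=\Theta(0,r)$ is an even function of $r$ near $0$. As $\bu$ was arbitrary and $\theta$ is analytic near the origin of each tangent space, $M$ is a D'Atri space.
\end{proof}

\section{3-dimensional D'Atri spaces and the total scalar curvature of cylinders}

In \cite{CEH}, the global assumptions serve to show that a curvature function which is polynomial along geodesics is constant along them. The following local statement, valid in any dimension, will take their place.

\begin{lemma}\label{lem:quadratic}
If a Riemannian manifold satisfies \eqref{eq:confKilling} and $X^3\tau=0$, then $\tau$ is constant.
\end{lemma}

\begin{proof}
Suppose not, and replace $M$ by a small geodesic ball on which $d\tau$ has no zeros. Let $\mathcal Q$ be the space of smooth functions $f$ on $M$ with $X^3f=0$. Such a function is a polynomial of degree at most $2$ in normal coordinates. Thus the quotient $\mathcal Q/\mathbb R$ by the constants is finite-dimensional, and it is non-zero because $\tau\in\mathcal Q$.

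Identify $TM$ with $T^*M$. Then $X$ is a Hamiltonian vector field, hence a derivation of the Poisson bracket. For $f\in\mathcal Q$, we get
\[
X^3\{Xf,f\}=X^2\{X^2f,f\}=X\{X^2f,Xf\}=\{X^2f,X^2f\}=0.
\]
Up to sign, $\{Xf,f\}$ is $\|\nabla f\|^2$. So the product $\langle\nabla f,\nabla\tilde f\rangle$ makes $\mathcal Q/\mathbb R$ a real algebra. By a theorem of J.~L.~Kaplan and J.~A.~Yorke \cite{KY} (see also \cite{LT}), every non-zero finite-dimensional real algebra, associative or not, has an element $e\neq0$ with $e^2=e$ or $e^2=0$. Hence there are a non-constant $f\in\mathcal Q$ and a real number $\lambda$ such that $\|\nabla f\|^2-2\lambda f$ is constant.

Let $Z=\nabla f$ and $H=\nabla Z$. Then $HZ=\lambda Z$. From now on, we work on the non-empty open set where $Z\neq0$. The equation $X^3f=0$ says that $H$ is cyclic parallel. Together with the Ricci identity $(\nabla_xH)y-(\nabla_yH)x=R(x,y)Z$, this gives
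\begin{equation}\label{eq:nablaH}
3\langle(\nabla_xH)y,z\rangle=\langle R(x,y)Z,z\rangle+\langle R(x,z)Z,y\rangle .
\end{equation}
In particular, with $R_Z=R(\cdot,Z)Z$, we have $3(\nabla_yH)Z=R_Zy$ and $3\nabla_ZH=-2R_Z$. Differentiation of $HZ=\lambda Z$ now yields
\[
R_Z=3(\lambda H-H^2),\qquad\nabla_ZH=2(H^2-\lambda H).
\]
Let $\gamma$ be an integral curve of $Z/\|Z\|$. Since $\nabla_ZZ=\lambda Z$, it is a geodesic, and $\ell=\|Z\|\circ\gamma$ satisfies $\ell'=\lambda$. By the last equation, $H$ stays diagonal in a suitable parallel frame along $\gamma$, and its eigenvalues $\kappa_i$ satisfy
\[
\ell\kappa_i'=2\kappa_i(\kappa_i-\lambda),\qquad q(\gamma')=\frac3{\ell^2}\sum_i\kappa_i(\lambda-\kappa_i).
\]
If $\lambda=0$, the non-zero eigenvalues have the form $\kappa_i=\ell/(2(t_i-t))$. If $\lambda\neq0$, we shift the parameter so that $\ell=\lambda t$, and then they have the form $\kappa_i=\lambda/(1+c_it^2)$. Summing over the non-zero eigenvalues, we find
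\[
q(\gamma'(t))=-\frac34\sum_i\frac1{(t-t_i)^2}\qquad\text{or}\qquad q(\gamma'(t))=3\sum_i\frac{c_i}{(1+c_it^2)^2},
\]
respectively. Summands with a common complex pole are equal, so no poles cancel. On the other hand, $X^3q=0$ by our hypotheses, so $q(\gamma'(t))$ is a polynomial. We conclude that every eigenvalue of $H$ is $0$ or $\lambda$.

Thus $\tr H$ is locally constant, and the trace of \eqref{eq:nablaH} in $y,z$ gives $\rho(Z,\cdot)=0$. Differentiating, we obtain $\nabla_x\rho(Z,y)=-\rho(Hx,y)$. Hence both $\nabla_y\rho(Z,Z)$ and $\nabla_Z\rho(Z,y)$ vanish for all $y$, and the polarized form of \eqref{eq:confKilling} reduces to
\[
\|Z\|^2d\tau(y)+2\langle Z,y\rangle\,d\tau(Z)=0 .
\]
The choice $y=Z$ gives $d\tau(Z)=0$, and then $d\tau=0$. This is a contradiction.
\end{proof}

\begin{theorem}\label{thm:cylinders}
Let $M$ be an arbitrary $3$-dimensional Riemannian manifold. Then the following are equivalent:
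\begin{enumerate}[label=(\roman*)]
\item $M$ is a D'Atri space.
\item Every cylinder of small radius has total scalar curvature $0$.
\item For small $r$, the value of $T_\gamma(r)$ is determined by $r$ and the length of the geodesic segment $\gamma$.
\item Whenever $\gamma_1$ and $\gamma_2$ are segments of equal length of the same geodesic, $T_{\gamma_1}(r)-T_{\gamma_2}(r)=o(r^7)$ as $r\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication $(i)\Longrightarrow(ii)$ is contained in \cite[Thm.~4.1]{CEH}, and $(ii)\Longrightarrow(iii)\Longrightarrow(iv)$ is trivial. Assume $(iv)$.

\emph{Step 1. From cylinders to hemispheres.} For a unit vector $\bu$, the total scalar curvature of the geodesic hemisphere $\exp(S^+(r\bu))$ is
\[
E(\bu,r)=\int_{S^+(\bu)}r^2\tau^S(r\bw)\theta(r\bw)\id\bw .
\]
As in the proof of \cite[Thm.~4.1]{CEH}, close up the cylinder about a unit speed geodesic $\gamma\colon[a,b]\to M$ with a geodesic hemisphere at each end. By the Gauss lemma, the pieces have the same tangent planes along the two seams, so the boundary terms in the Gauss--Bonnet formula cancel. This gives $T_\gamma(r)+E(-\gamma'(a),r)+E(\gamma'(b),r)=8\pi$. Likewise $E(\bu,r)+E(-\bu,r)=8\pi$, and therefore
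\begin{equation}\label{eq:capsule}
T_\gamma(r)=E(\gamma'(a),r)-E(\gamma'(b),r).
\end{equation}

Let $\mathcal P$ be the algebra of smooth functions on $TM$ that are polynomials of bounded degree on the fibers. Write $F\equiv G$ if $F-G\in\|\bv\|^2\mathcal P$. Since $X\|\bv\|^2=0$, we may apply $X$ to a congruence. The quadratic form $\|\bv\|^2$ in three variables is irreducible over $\C$, so $F\equiv0$ holds exactly when $F$ vanishes on all complex null vectors. In particular, $F\equiv0$ whenever some power of $F$ is congruent to $0$.

For $\bv\in TM$, define $w_k(\bv)$ as the coefficient of $r^k$ in the Taylor series of
\begin{equation}\label{eq:wk}
\partial_r^2\big(r^2\theta(r\bv)\big)+\big(\|\bv\|^2\tau(\gamma_{\bv}(r))-q(\gamma_{\bv}'(r))\big)r^2\theta(r\bv).
\end{equation}
Then $w_k\in\mathcal P$ is homogeneous of degree $k$. For unit vectors, \eqref{eq:wk} equals $r^2\tau^S(r\bv)\theta(r\bv)$ by \eqref{eq:Steiner}. Hence the coefficient of $r^k$ in $E(\bu,r)$ is $E_k(\bu)=\int_{S^+(\bu)}w_k(\bw)\id\bw$. By the Funk--Hecke formula \cite[Sec.~3.4]{Groemer}, integration over hemispheres multiplies the spherical harmonics of degree $l$ by a number $\lambda_l$, which is $2\pi$ times the integral of the $l$th Legendre polynomial over $[0,1]$. We have
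\[
\lambda_1=\pi,\qquad\lambda_3=-\frac\pi4,\qquad\lambda_5=\frac\pi8,\qquad\lambda_7=-\frac{5\pi}{64}.
\]
Decomposing $w_k$ into spherical harmonics, we see that $E_k$ extends to a homogeneous element of $\mathcal P$ of degree $k$, and that $E_k\equiv\lambda_kw_k$.

By $(iv)$ and \eqref{eq:capsule}, for $k\leq7$ the increment of $E_k(\gamma'(t))$ over an interval depends only on the geodesic $\gamma$ and the length of the interval. So $E_k(\gamma'(t))$ is an affine function of $t$, and we get
\begin{equation}\label{eq:conditions}
X^2E_k=0\quad\text{and}\quad X^2w_k\equiv0\qquad\text{for }k=3,5,7.
\end{equation}

\emph{Step 2. Evaluation on null vectors.} The Taylor series of $\theta(r\bv)$ is $r^{-3}\det A(r)$, where the formal series $A$ of endomorphisms of the tangent space is determined by
\[
A''+\Big(\sum_{j\geq0}\frac{r^j}{j!}R_{\bv}^{(j)}\Big)A=0,\qquad A(0)=0,\quad A'(0)=I,
\]
with $R^{(j)}_{\bv}=(\nabla^j_{\bv\cdots\bv}R)(\cdot,\bv)\bv$. All coefficients are polynomial in $\bv$, so we may substitute a complex null vector $\bv\neq0$. Each $R_{\bv}^{(j)}$ annihilates $\bv$ and takes its values in $\bv^\perp$. It is therefore triangular with respect to the complete flag $\C\bv\subset\bv^\perp\subset T_pM\otimes\C$, and its first and last diagonal entries are $0$. The middle entry must be its trace $q_j(\bv)$, where $q_j=X^jq$. It follows that $\theta(r\bv)=y(r)/r$, where $y=\sum_ky_kr^k$ is the formal solution of
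\[
y''+\Big(\sum_{j\geq0}\frac{r^j}{j!}q_j\Big)y=0,\qquad y_0=0,\quad y_1=1 .
\]
This equation defines the $y_k$ as elements of $\mathcal P$. On null vectors, \eqref{eq:wk} becomes $(ry)''+ry''=2(ry')'$, so $w_k\equiv2(k+1)^2y_{k+1}$. By \eqref{eq:conditions},
\[
X^2y_4\equiv X^2y_6\equiv X^2y_8\equiv0 .
\]
The first coefficients of $y$ are
\[
y_2=0,\qquad y_3=-\frac{q_0}{6},\qquad y_4=-\frac{q_1}{12},\qquad y_5=\frac{q_0^2}{120}-\frac{q_2}{40},\qquad y_6=\frac{q_0q_1}{120}-\frac{q_3}{180}.
\]
The condition on $y_4$ gives $q_j\equiv0$ for all $j\geq3$. The condition on $y_6$ then reads $0\equiv X^2(q_0q_1)\equiv3q_1q_2$. Applying $X$ once more, we get $q_2^2\equiv0$, so $q_2\equiv0$. Now $56y_8\equiv-q_0y_6-q_1y_5\equiv-q_0^2q_1/60$, and the condition on $y_8$ gives $0\equiv X^2(q_0^2q_1)\equiv2q_1^3$. Thus $Xq=q_1\equiv0$.

\emph{Step 3. Conclusion.} We have shown that $Xq=\|\bv\|^2\omega(\bv)$ for a $1$-form $\omega$. Apply the Euclidean Laplacian in $\bv$ to both sides. By the contracted Bianchi identity, the result is $4\,d\tau=10\,\omega$. Hence $Xq=\frac25\|\bv\|^2X\tau$, which is \eqref{eq:confKilling} for $n=3$. By \eqref{eq:theta} and \eqref{eq:wk},
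\[
w_3=\|\bv\|^2X\tau-\frac83Xq=-\frac1{15}\|\bv\|^2X\tau,\qquad\text{so}\qquad E_3=-\frac{\pi}{15}\|\bv\|^2X\tau .
\]
The equation $X^2E_3=0$ in \eqref{eq:conditions} now says that $X^3\tau=0$. By Lemma \ref{lem:quadratic}, $\tau$ is constant, and so $Xq=0$. In dimension $3$, this condition $L_3$ implies the D'Atri property, by a theorem of H.~Pedersen and P.~Tod \cite{PT}.
\end{proof}

\end{document}
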